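\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\prooft}[1]{\noindent$\blacksquare$ \textbf{Proof of Theorem \ref{#1}:}\par}
\newcommand{\proofp}[1]{\noindent$\Box$ \textbf{Proof of Proposition \ref{#1}:}\par}
\newcommand{\proofl}[1]{\noindent$\vartriangle$ \textbf{Proof of Lemma \ref{#1}:}\par}
\newcommand{\proofc}[1]{\noindent$\Box$ \textbf{Proof of Corollary \ref{#1}:}\par}
\newcommand{\cqfdt}{\hfill$\blacksquare$\par\medskip}
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}
\newcommand{\cq}{\hfill$\vartriangle$\par\medskip}
\newcommand{\step}{\par\smallskip$\centerdot$ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
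\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Hyperk\"ahler Banach manifolds:\\ analyticity and the Feix--Kaledin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth hypercomplex Banach manifold, and in particular every weak hyperk\"ahler Banach manifold, is real analytic and has holomorphic charts for each of its complex structures. This holds although the Newlander--Nirenberg theorem is false for Banach manifolds. We then establish the Feix--Kaledin theorem in arbitrary dimension, with necessary and sufficient hypotheses. The cotangent bundle of a strong K\"ahler Hilbert manifold carries, near the zero section, a compatible circle-invariant hyperk\"ahler metric if and only if the K\"ahler metric is real analytic, and this metric is unique. A weak K\"ahler Banach manifold has a hyperk\"ahler thickening if and only if it has holomorphic charts and an analytic Levi-Civita connection. The K\"ahler potentials are given by a variational problem for holomorphic discs. The results apply in particular to the Weil--Petersson universal Teichm\"uller space.
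\end{abstract}

\begin{center}\textbf{R\'esum\'e}\end{center}
{\small Nous montrons que toute vari\'et\'e banachique hypercomplexe lisse est analytique r\'eelle et poss\`ede des cartes holomorphes pour chacune de ses structures complexes. Nous \'etablissons ensuite le th\'eor\`eme de Feix et Kaledin en dimension quelconque, pour les m\'etriques fortes ou faibles, sous des hypoth\`eses n\'ecessaires et suffisantes. Les potentiels k\"ahl\'eriens sont donn\'es par un probl\`eme variationnel portant sur des disques holomorphes.}

\tableofcontents

\section{Introduction}

The cotangent bundle of a K\"ahler manifold is a holomorphic symplectic manifold, and one of the main sources of hyperk\"ahler metrics. In this paper we determine when it carries such a metric near the zero section, the dimension of the base being arbitrary.

Recall that a hypercomplex structure is a triple $I$, $J$, $K$ of complex structures satisfying the quaternionic relations. A metric is hyperk\"ahler if it is K\"ahler for all three. Its K\"ahler forms $\omega_1,\omega_2,\omega_3$ then give the $I$-holomorphic symplectic form $\omega_2+i\omega_3$. B.~Feix \cite{Fei1} and D.~Kaledin \cite{Kal} proved that a real analytic K\"ahler metric on a finite-dimensional manifold $N$ extends to a circle-invariant hyperk\"ahler metric near the zero section of the cotangent bundle, for which $\omega_2+i\omega_3$ is the canonical form. This extension is unique. There is a parallel theorem for connections and hypercomplex structures \cite{Fei2,Kal}. For Hermitian symmetric spaces, the metric was computed by O.~Biquard and P.~Gauduchon \cite{BG}.

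In infinite dimension, the results known to us concern particular manifolds. S.\,K.~Donaldson treated based loop groups by gauge theory \cite{Don1}. A.\,B.~Tumpach obtained the cotangent bundle of the restricted Grassmannian as a hyperk\"ahler quotient \cite{Tum1}, and then treated the Hermitian symmetric affine coadjoint orbits of $L^*$-groups of compact type \cite{Tum2}. The introduction of \cite{Tum1} points out that no Banach version of the Feix--Kaledin theorem is available, and that the theorem gives no formula for the metric. The same paper stresses two difficulties of the Banach setting. A weak Riemannian metric may have no Levi-Civita connection. Moreover, by an example of I.~Patyi \cite{Pat}, a smooth almost complex structure with vanishing Nijenhuis tensor may have no holomorphic chart. Charts are known to exist when the structure is \emph{assumed} to be analytic \cite{Pen,Bel}. Thus it is not clear a priori that a hyperk\"ahler Banach manifold is a complex manifold. Neither of the usual proofs of analyticity applies to it: one uses the Newlander--Nirenberg theorem on the twistor space, and the other uses the Ricci tensor, which is not defined.

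We prove the following results. The model Banach spaces are arbitrary, and no symmetry is assumed.
\begin{itemize}
\item[1)] Every smooth hypercomplex Banach manifold has holomorphic charts for each of its complex structures. In these charts the whole structure is analytic, and so is any weak hyperk\"ahler metric (Theorem \ref{reg}).
\item[2)] A weak K\"ahler Banach manifold has a hyperk\"ahler thickening (Definition \ref{thick}) if and only if it has holomorphic charts and an analytic Levi-Civita connection. The thickening is then unique near the manifold. The corresponding statement holds for hypercomplex thickenings of connections (Theorem \ref{FK}).
\item[3)] For a strong K\"ahler metric on a complex Hilbert manifold, the Feix--Kaledin theorem holds on the cotangent bundle if and only if the metric is analytic (Theorem \ref{cot}). The K\"ahler potential is the critical value of an explicit functional (Proposition \ref{pot}).
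\end{itemize}
As in finite dimension, these metrics are defined near the zero section, and we make no claim of completeness.

The proof of 1) solves no $\bar\partial$-equation in more than one variable. Twistor lines \cite{HKLR} can be deformed before any chart is known. They produce, near each point, a pseudo-holomorphic self-map with differential $\frac12\Id$, and the linearizing coordinate of this contraction is a holomorphic chart. A contraction of the same kind was used by M.~Verbitsky \cite{Ver} on the local rings of analytic hypercomplex varieties, in order to describe their singularities. For the existence part of 2), we use the transition functions of Feix's twistor space, but we do not build that space. We solve instead a Riemann--Hilbert problem for small discs in $N$ (compare \cite{Bie} for another Riemann--Hilbert description). The functional in 3) is known in finite dimension from the physics literature \cite{LR,GK,AKL}.

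The paper is organized as follows. Section \ref{s2} contains the background on hypercomplex Banach manifolds. Section \ref{s3} is devoted to their analyticity. In Section \ref{s4} we state the extension theorems, and prove necessity and uniqueness. Section \ref{s5} contains the construction. In Section \ref{s6} we compute the K\"ahler potentials, recover the formulas of \cite{Tum1}, and give further examples.

\section{Background on hypercomplex Banach manifolds}\label{s2}

\subsection{Notation and definitions}

Manifolds are Hausdorff, of class $C^\infty$, and modelled on Banach spaces. Submanifolds are split. In a chart, tensor fields and Christoffel symbols are smooth maps into Banach spaces of bounded multilinear maps. \emph{Analytic} means real analytic. We use the implicit function theorem and the Cauchy--Lipschitz and Frobenius theorems with parameters, in the smooth, analytic and holomorphic categories (see \cite{Bou}). We write $V'$ for the continuous dual of a Banach space $V$, and $\mathcal L(V)$ for its algebra of bounded operators.

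An almost complex structure is \emph{formally integrable} if its Nijenhuis tensor vanishes, and \emph{integrable} if it has holomorphic charts. A smooth map between almost complex manifolds is called \emph{holomorphic} if its differential intertwines the two structures. Between open sets of complex Banach spaces, such a map is complex analytic.

A \emph{weak metric} is a smooth field $g$ of positive definite symmetric bilinear forms. It is \emph{strong} if it identifies each tangent space with its dual. Following \cite{Tum1}, we call $(g,I)$ a \emph{K\"ahler structure} if $I$ is formally integrable and orthogonal, and $\omega=g(I\cdot,\cdot)$ is closed.

\begin{defe}{\rm
A \emph{hypercomplex structure} is a triple $(I,J,K)$ of formally integrable almost complex structures with $K=IJ=-JI$. A weak metric $g$ is \emph{hyperk\"ahler} if it is K\"ahler for $I$, $J$ and $K$. The three K\"ahler forms are denoted by $\omega_1,\omega_2,\omega_3$.}
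\end{defe}

Let a complex number $\zeta=\zeta_1+i\zeta_2$ act on tangent vectors as $\zeta_1+\zeta_2I$. Then $(1-\zeta J)(1+\zeta J)=1+|\zeta|^2$, and the sphere of complex structures is parametrized by $\PP=\C\cup\{\infty\}$:
\begin{equation}\label{Izeta}
I_\zeta:=(1-\zeta J)^{-1}I(1-\zeta J)=\frac{(1-|\zeta|^2)I+2\zeta_2J-2\zeta_1K}{1+|\zeta|^2}.
\end{equation}
Thus $I_0=I$, $I_i=J$, $I_{-1}=K$ and $I_\infty=-I$. Put $\partial_a=\partial/\partial\zeta_a$. For a map $\xi(\zeta)$ with values in a fixed tangent space, one has
\begin{equation}\label{triv}
(\partial_1+I\partial_2)\big((1-\zeta J)\xi\big)=(1-\zeta J)(\partial_1\xi+I_\zeta\partial_2\xi).
\end{equation}
If $\xi=I_\zeta v$ with $v$ constant, then $(1-\zeta J)\xi=Iv-\zeta IJv$ is holomorphic. Hence
\begin{equation}\label{holI}
\partial_1I_\zeta+I_\zeta\,\partial_2I_\zeta=0 .
\end{equation}

\subsection{The Obata connection}

The facts in this Subsection are classical in finite dimension \cite{Oba,Sal}, and formula \eqref{obata} is taken from \cite{Sol}. We include proofs which do not involve the dimension.

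\begin{prop}\label{Ob}
A hypercomplex Banach manifold has a unique torsion-free connection for which $I,J,K$ are parallel, namely
\begin{equation}\label{obata}
\nabla_XY=D_XY-JD_X(JY),\qquad D_XY:=\tfrac12\big([X,Y]+I[IX,Y]\big).
\end{equation}
Let $g$ be a field of symmetric bilinear forms invariant under $I,J,K$. If $\omega_2=g(J\cdot,\cdot)$ and $\omega_3=g(K\cdot,\cdot)$ are closed, then $\nabla g=0$.
\end{prop}

\proofp{Ob}
\step If $\nabla$ is torsion-free and $\nabla I=0$, then
\begin{equation}\label{dbar}
\nabla_XY+I\nabla_{IX}Y=2D_XY .
\end{equation}
Together with $\nabla J=0$, this gives \eqref{obata}.

\step Conversely, in a chart $2D_XY=dY(X)+I\,dY(IX)-I(d_YI)X$, so \eqref{obata} defines a connection. It commutes with $J$ by construction. The formal integrability of $I$ means that $D_X(IY)=ID_XY$, so $\nabla$ commutes with $I$. From $D_{IX}=-ID_X$ we get \eqref{dbar}, which says that the torsion satisfies $T(IX,Y)=IT(X,Y)$. The formal integrability of $J$ reads
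$$T(X,Y)+JT(JX,Y)+JT(X,JY)-T(JX,JY)=0 .$$
Replacing $X$ by $IX$ gives the same identity with the signs of the last two terms reversed. Hence $T(JX,Y)=JT(X,Y)$. So $T(IX,JY)$ equals both $IJT(X,Y)$ and $JIT(X,Y)$, and $T=0$.

\step The form $\Omega=\omega_2+i\omega_3$ and its covariant derivatives are of type $(2,0)$ for $I$. Evaluating $d\Omega=0$ on one vector of type $(0,1)$ and two of type $(1,0)$ gives $\nabla_{X+iIX}\Omega=0$. Thus $\nabla_X\omega_2=\nabla_{IX}\omega_3$, that is, $(\nabla_Xg)(Y,Z)=(\nabla_{IX}g)(IY,Z)$. The left side is symmetric in $(Y,Z)$ and the right side is skew-symmetric, so both vanish.\cqfd

In particular a weak hyperk\"ahler metric always has a Levi-Civita connection. Also, every $I_\zeta$ is parallel, hence formally integrable, and is the first member of a rotated hypercomplex triple.

Let $\E$ be the $i$-eigenbundle of $I$ in the complexified tangent bundle. The latter equals $\E\oplus J\E\simeq\E\otimes\C^2$, where we write $eu=u_0e+u_1Je$ for $e\in\E$ and $u=(u_0,u_1)\in\C^2$. The curvature $R$ of $\nabla$ satisfies $R(X,Y)(eu)=(R(X,Y)e)u$.

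\begin{lem}\label{curv}
The $\E$-valued form $\Psi(e,e',e''):=R(e,Je')e''$ on $\E$ is totally symmetric, and
$$R(eu,e'u')e''=\det(u,u')\,\Psi(e,e',e''),\qquad (\nabla_{e_0u}\Psi)(e,e',e'')=(\nabla_{eu}\Psi)(e_0,e',e'').$$
In particular $R(IX,IY)=R(X,Y)$.
\end{lem}

\proofl{curv}
Apply the first Bianchi identity to $eu$, $e'u$, $e''u'$, with $u,u'$ independent. The coefficient of $u'$ gives $R(eu,e'u)=0$. Hence $R(eu,e'u')$ is skew in $(u,u')$, which gives the first formula, the last assertion, and the symmetry in $(e,e')$. The coefficient of $u$ gives $\Psi(e',e'',e)=\Psi(e'',e,e')$. The second formula is the second Bianchi identity applied to $e_0u$, $eu$, $e'u'$.\cq

\subsection{Analytic connections}

The following is the Banach form of a classical fact (compare \cite[Ch.~VI, \S7]{KN}).

\begin{lem}\label{cartan}
Let $\nabla$ be an analytic torsion-free connection on an analytic Banach manifold, and let $T$ be a parallel tensor field. Then $\exp_x^*T$ is analytic near $0$, and its germ depends only on $T_x$ and on the tensors $(\nabla^kR)_x$, $k\geq0$.
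\end{lem}

\proofl{cartan}
For small $v$, let $\tau_t$ be the parallel transport along $\exp_x(tv)$, and put $A_v=\tau_1^{-1}\circ d_v\exp_x$. Then $(\exp_x^*T)_v=A_v^*T_x$. Moreover $A_vu=y(1)$, where $y$ solves the Jacobi equation
$$y''+R_v(t)y=0,\quad y(0)=0,\quad y'(0)=u,\qquad R_v(t)y:=\tau_t^{-1}R(\tau_ty,\tau_tv)\tau_tv .$$
The operator $R_v(t)$ is analytic in $(t,v)$, and its $k$-th derivative in $t$ at $0$ is $y\mapsto(\nabla^kR)_x(v,\dots,v;y,v)v$.\cq

\section{Analyticity of hypercomplex Banach manifolds}\label{s3}

This Section is devoted to the following Theorem.

\begin{thm}\label{reg}
Let $M$ be a smooth hypercomplex Banach manifold. Then every $I_\zeta$ is integrable, and all the complex manifolds $(M,I_\zeta)$ have the same underlying analytic manifold. On this analytic manifold, $I$, $J$, $K$, the Obata connection and all parallel tensor fields are analytic. In particular every weak hyperk\"ahler metric is analytic.
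\end{thm}

The statement is local. We assume that $M$ is a neighbourhood of $0$ in a Banach space $E$, and we write $I^0_\zeta$, $J^0$ for the values of $I_\zeta$, $J$ at $0$.

\subsection{Twistor sections}

Let $\mathrm j$ be the complex structure of $\PP$. A \emph{twistor section} is a map $s:\PP\to M$ of H\"older class $C^{1,1/2}$ such that
$$A(s):=ds+I_\zeta(s)\circ ds\circ\mathrm j=0 .$$
Constant maps are twistor sections. We put $\ev_a(s)=s(a)$ for $a\in\PP$.

\begin{prop}\label{sections}
The twistor sections close to $0$ form a smooth Banach submanifold $\X$ of $C^{1,1/2}(\PP,E)$, with
\begin{equation}\label{T0}
T_0\X=\{\zeta\mapsto(1-\zeta J^0)^{-1}(u+\zeta v)\ :\ u,v\in E\}.
\end{equation}
For $a\neq b$, the map $(\ev_a,\ev_b):\X\to M\times M$ is a local diffeomorphism at $0$. For every $c\in\PP$, the map
$$m^{a,b}_c:=\ev_c\circ(\ev_a,\ev_b)^{-1}\ :\ (M,I_a)\times(M,I_b)\to(M,I_c)$$
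is holomorphic near $(0,0)$.
\end{prop}

\proofp{sections}
\step Let $\mathcal D$ be the Banach space of $E$-valued $1$-forms on $\PP$ of class $C^{1/2}$ which are antilinear for $(\mathrm j,I^0_\zeta)$. Let $\pi(A)=\frac12(A+I^0_\zeta A\,\mathrm j)$ be the projection onto $\mathcal D$. The form $A(s)$ is antilinear for $(\mathrm j,I_\zeta(s))$. On such forms $\pi$ is multiplication by $\frac12(1-I^0_\zeta I_\zeta(s))$, which is invertible for small $s$. So the small twistor sections are the zeros of
$$\mathcal F:=\pi\circ A\ :\ C^{1,1/2}(\PP,E)\to\mathcal D .$$
This map is smooth near $0$. Indeed, since $\PP$ is compact, $s\mapsto I_\zeta(s)$ is smooth from $C^1(\PP,E)$ to $C^1(\PP,\mathcal L(E))$.

\step One has $d\mathcal F(0)\xi=d\xi+I^0_\zeta\,d\xi\,\mathrm j$. Let $F$ be the complex Banach space $(E,I^0_0)$, and put $f=(1-\zeta J^0)\xi$. Near $\infty$ we have $\zeta^{-1}f=(\zeta^{-1}-J^0)\xi$. So $\xi\mapsto f$ identifies $E$-valued maps with sections of $\mathcal O(1)\otimes F$. By \eqref{triv}, it transforms $d\mathcal F(0)$ into $2\bar\partial$. The kernel consists of the sections $f=u+\zeta v$.

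Let us give a bounded right inverse. By a partition of unity, it suffices to consider forms with compact support in one of the two affine charts. The Cauchy transform of such a form is holomorphic off the support and vanishes at the missing point, so it defines a global section. The classical estimate of the Cauchy transform from $C^{1/2}$ to $C^{1,1/2}$ remains true for $F$-valued functions. To see this, apply it after composing with all linear forms of norm one; this shows both that the difference quotients converge in norm and that the estimate holds.

The implicit function theorem now gives $\X$ and \eqref{T0}. Since a section of $\mathcal O(1)\otimes F$ is determined by its values at two points, which are arbitrary, $(\ev_a,\ev_b)$ is a local diffeomorphism.

\step Let $s\in\X$. Since $A(s)=0$, the form $dA(s)\xi$ is antilinear for $(\mathrm j,I_\zeta(s))$. Hence $T_s\X$ is the kernel of $dA(s)$. Let $\Gamma$ be the Christoffel symbol of the Obata connection. It is symmetric, and $d_\xi I_\zeta=[I_\zeta,\Gamma(\xi,\cdot)]$. Using $I_\zeta\partial_2s=-\partial_1s$, we get
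$$\big(dA(s)\xi\big)(\partial_1)=\partial_1\xi+I_\zeta\partial_2\xi+(d_\xi I_\zeta)\partial_2s=\nabla_1\xi+I_\zeta\nabla_2\xi ,$$
where $\nabla_a\xi=\partial_a\xi+\Gamma(\partial_as,\xi)$. Since $I,J,K$ are parallel,
$$(\nabla_1+I_\zeta\nabla_2)(I_\zeta\xi)=I_\zeta(\nabla_1+I_\zeta\nabla_2)\xi+(\partial_1I_\zeta+I_\zeta\partial_2I_\zeta)\xi .$$
The last term vanishes by \eqref{holI}. Therefore $T_s\X$ is stable under $\xi\mapsto I_\zeta(s)\xi$. For this complex structure on $T_s\X$, each $d\,\ev_c$ is complex linear with respect to $I_c$. Hence $m_c^{a,b}$ is holomorphic.\cqfd

\subsection{Holomorphic contractions}

The next Lemma rests on the linearization of contractions of Koenigs and Sternberg \cite{Ste}.

\begin{lem}\label{koenigs}
Let $I$ be a smooth almost complex structure near $0$ in $E$. Suppose that there is a holomorphic germ $\varphi:(E,0,I)\to(E,0,I)$ with $d\varphi(0)=\frac12\Id$. Then $I$ has a holomorphic chart at $0$.
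\end{lem}

\proofl{koenigs}
Put $\kappa=3/5$, so that $2\kappa^2<1$. Fix a ball $U$ centred at $0$ on which $\|d\varphi\|\leq\kappa$. Let $\varphi^n$ be the $n$-th iterate, $L_n=2^n\varphi^n$ and $\psi=2\varphi-\Id$. Then $L_{n+1}-L_n=2^n\psi\circ\varphi^n$, and $\psi(0)=0$, $d\psi(0)=0$.

Given $k\geq2$, choose a smaller ball $U_k$ on which the derivatives of $\varphi$ of order at most $k$ are bounded. We claim that $a_{n,l}:=\sup_{U_k}\|d^l\varphi^n\|=O(\kappa^n)$ for $l\leq k$. This is clear for $l=0,1$. For $l\geq2$, the chain rule and induction on $l$ give $a_{n+1,l}\leq\kappa a_{n,l}+O(\kappa^{2n})$, and the claim follows. As $\psi$ vanishes to second order, the $C^k$-norm of $\psi\circ\varphi^n$ on $U_k$ is $O(\kappa^{2n})$. So $L_n$ converges in $C^k(U_k)$.

The identity $L_{n+r}=2^rL_n\circ\varphi^r$, with $\varphi^r(U)\subset U_k$, shows that $L_n$ converges locally in $C^k$ on $U$, for every $k$. The limit $L$ is smooth and $dL(0)=\Id$. Finally,
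$$dL_n(y)\circ I(y)=I(\varphi^n(y))\circ dL_n(y)$$
gives in the limit $dL(y)\circ I(y)=I(0)\circ dL(y)$. So $L$ is a holomorphic chart.\cq

\subsection{Proof of analyticity}

\prooft{reg}
\step By Proposition \ref{sections}, the germ
$$\varphi(y):=m_0^{1,-1}\big(m_1^{0,\infty}(y,0),\,0\big)$$
is holomorphic for $I=I_0$ and fixes $0$. We compute its differential from \eqref{T0}, in the trivialization $f=(1-\zeta J^0)\xi$. The section with value $y$ at $0$ which vanishes at $\infty$ is $f\equiv y$. The section with $f(1)=y$ and $f(-1)=0$ is $f=\frac12(1+\zeta)y$, and its value at $0$ is $y/2$. So $d\varphi(0)=\frac12\Id$, and $I$ is integrable by Lemma \ref{koenigs}. Rotating the triple, we see that every $I_\zeta$ is integrable.

\step The map $m_\zeta^{0,\infty}:(M,I)\times(M,-I)\to(M,I_\zeta)$ is now a holomorphic map of complex Banach manifolds, so it is analytic. The diagonal map $(M,I)\to(M,I)\times(M,-I)$ is analytic. Since constant maps are twistor sections, $m_\zeta^{0,\infty}(y,y)=y$. Hence the identity $(M,I)\to(M,I_\zeta)$ is analytic, and so is its inverse, by the inverse function theorem.

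Each $I_\zeta$ is constant in its own holomorphic charts, hence analytic. The connection is analytic by \eqref{obata}, and parallel tensors are analytic by Lemma \ref{cartan}. A hyperk\"ahler metric is parallel by Proposition \ref{Ob}.\cqfdt

\begin{rem}{\rm
The hyperk\"ahler reduction theorem of \cite[Section 2.3]{Tum1} produces formally integrable structures. By Theorem \ref{reg}, all these quotients are complex manifolds for all their complex structures, whether or not the action extends to a complex group.}
\end{rem}

\section{Hypercomplex and hyperk\"ahler thickenings}\label{s4}

\subsection{The extension theorems}

For a weak metric the cotangent space is larger than the tangent space. It is then $TN$, and not the cotangent bundle, which can be hyperk\"ahler, as in \cite[Section 3]{Tum1}. The following definition covers both cases.

\begin{defe}\label{thick}{\rm
A \emph{thickening} of an almost complex Banach manifold $(N,I_N)$ is a hypercomplex Banach manifold $M$, containing $N$ as a submanifold, with a smooth action $\rho$ of $\R/2\pi\Z$ such that:
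\begin{itemize}
\item[(T1)] $d\rho_\theta\circ I=I\circ d\rho_\theta$ and $d\rho_\theta\circ J=e^{\theta I}J\circ d\rho_\theta$;
\item[(T2)] $\rho$ fixes the points of $N$, $I$ restricts to $I_N$, and $TM|_N=TN\oplus J\,TN$.
\end{itemize}
If $(g_N,I_N)$ is a weak K\"ahler structure, a \emph{hyperk\"ahler thickening} is a thickening with a $\rho$-invariant weak hyperk\"ahler metric which restricts to $g_N$.}
\end{defe}

Along $N$, the map $d\rho_\theta$ is the identity on $TN$ and is $e^{\theta I}$ on $J\,TN$. By (T1) and uniqueness, $\rho$ preserves the Obata connection. So if $X,Y$ are tangent to $N$, the vector $\nabla_XY$ is fixed by $d\rho_\pi$, hence tangent to $N$. Thus $N$ is totally geodesic, and inherits a connection $\nabla^N$. In a hyperk\"ahler thickening, $TN$ and $J\,TN$ are orthogonal, being eigenspaces of the isometry $d\rho_\pi$. The metric along $N$ is therefore determined by $g_N$.

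A connection on $(N,I_N)$ is called \emph{K\"ahlerian} if it is torsion-free, $I_N$ is parallel, and the curvature satisfies $R(I_NX,I_NY)=R(X,Y)$. The Levi-Civita connection of a weak K\"ahler structure, when it exists, is K\"ahlerian. The usual algebraic proof of this only needs $g_N$ to be nondegenerate.

\begin{thm}\label{FK}
Let $(N,I_N)$ be a smooth almost complex Banach manifold.
\begin{itemize}
\item[{\rm(i)}] A connection on $N$ is induced by a thickening if and only if it is K\"ahlerian, $I_N$ is integrable, and the connection is analytic in the holomorphic charts.
\item[{\rm(ii)}] A weak K\"ahler structure $(g_N,I_N)$ has a hyperk\"ahler thickening if and only if $I_N$ is integrable and $g_N$ has a Levi-Civita connection which is analytic in the holomorphic charts.
\item[{\rm(iii)}] Let $M,M'$ be thickenings which induce the same connection, or hyperk\"ahler thickenings of the same metric. At each point of $N$ there is a unique germ of equivariant hypercomplex (resp.\ hyperk\"ahler) isomorphism $M\to M'$ which is the identity on $N$.
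\end{itemize}
In {\rm(i)} and {\rm(ii)}, the thickening can be taken to be a neighbourhood of the zero section of $TN$.
\end{thm}

Now let $N$ be a complex Hilbert manifold with a smooth strong K\"ahler metric $g_N$. Let $T'N$ be its holomorphic cotangent bundle, with Liouville form $\lambda_0=\xi(dz)$. An open subset $W$ of a complex vector bundle is \emph{balanced} if $tW\subset W$ for all $t\in\C$ with $|t|\leq1$. A hyperk\"ahler structure on a balanced open set $W\subset T'N$ is \emph{admissible} if $I$ is the natural complex structure, $\omega_2+i\omega_3=d\lambda_0$, and the metric is invariant under rotation of the fibres and restricts to $g_N$ on $W\cap N$.

\begin{thm}\label{cot}
There is an admissible structure on a neighbourhood of the zero section of $T'N$ if and only if $g_N$ is analytic. In that case any two admissible structures agree wherever both are defined, so that there is a largest balanced open set $W(N)$ with an admissible structure. Its metric is strong, analytic, and invariant under all holomorphic isometries of $N$.
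\end{thm}

The proofs are completed in Subsection \ref{end}.

\subsection{Necessity and uniqueness}

\begin{prop}\label{nec}
The conditions in Theorem \ref{FK}\,{\rm(i)} and {\rm(ii)} are necessary.
\end{prop}

\proofp{nec}
The connection $\nabla^N$ is K\"ahlerian by Lemma \ref{curv}. By Theorem \ref{reg}, $(M,I)$ is a complex manifold and $\nabla$ is analytic. In a holomorphic chart at $x\in N$, the submanifold $N$ is the graph of a smooth map from $T_xN$ to $JT_xN$ whose differential is complex linear. So $N$ is a complex submanifold, and $\nabla^N$ is analytic. In the hyperk\"ahler case $\nabla g=0$, so $\nabla^N$ is the Levi-Civita connection of $g_N$.\cqfd

\begin{prop}\label{uniq}
Assertion {\rm(iii)} of Theorem \ref{FK} holds.
\end{prop}

\proofp{uniq}
Fix $x\in N$. Identify both $T_xM$ and $T_xM'$ with $T_xN\oplus JT_xN$. This identification respects $I$, $J$, the circle actions, and the metrics if there are any. We show by induction on $k\geq0$ that the tensors $(\nabla^kR)_x$ of $M$ and $M'$ agree. Assume this for all orders less than $k$. Let
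$$\Delta(X_1,\dots,X_k;e,e',e'')$$
be the difference of the two tensors $(\nabla^k\Psi)_x$. By Lemma \ref{curv}, it suffices to show that $\Delta=0$.

\step By the Ricci identity, exchanging two consecutive $X_l$ changes $\nabla^k\Psi$ by a universal expression in the $\nabla^rR$ with $r\leq k-2$. So $\Delta$ is symmetric in $X_1,\dots,X_k$. Write $X_l=e_lu_l$. By Lemma \ref{curv}, $\Delta$ is symmetric in $(e,e',e'')$, and also in $(e_k,e)$, where $X_k$ is the innermost derivative. Therefore, for fixed $u_1,\dots,u_k$, it is symmetric in all the $k+3$ vectors $e_1,\dots,e_k,e,e',e''$.

\step One has $\E_x=\E_0\oplus\E_1$, where $\E_0=T_x^{1,0}N$ and $\E_1=JT_x^{0,1}N$. For $a,b\in\{0,1\}$, the circle acts on $J^b\E_a$ with weight $a-b$, and $J^b\E_a$ is tangent to $N$ when $a=b$. By multilinearity we may assume that $X_l=J^{b_l}e_l$ with $b_l\in\{0,1\}$, and that each of the $k+3$ vectors lies in $\E_0$ or in $\E_1$. Let $\alpha$ be the number of those in $\E_1$, and let $\beta=\sum b_l$.

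The tensor $\nabla^kR$ is invariant and $\Psi(e,e',e'')=R(e,Je')e''$. So the value of $\Delta$ is a vector of $\E_x$ of weight $\alpha-\beta-1$. It vanishes unless $\alpha-\beta\in\{1,2\}$. In that case at least $\beta+1$ of the vectors lie in $\E_1$, and at least $k-\beta+1$ lie in $\E_0$. We can then permute them so that
$$e_l\in\E_{b_l}\ \text{ for all } l,\qquad e\in\E_0,\qquad e'\in\E_1 .$$
Now $X_1,\dots,X_k$, $e$ and $Je'$ are all tangent to $N$. As $N$ is totally geodesic, $(\nabla^kR)(X_1,\dots,X_k;e,Je')$ is a covariant derivative of the curvature of the bundle $TN\oplus J\,TN$ over $N$. The connection of this bundle is determined by $\nabla^N$. Hence $\Delta=0$.

\step By Theorem \ref{reg} and Lemma \ref{cartan}, the germ $\Phi=\exp'_x\circ\exp_x^{-1}$ preserves $I,J,K$, and the metrics if there are any. It is equivariant since $\rho$ preserves the connections. It is the identity on $N$, since both exponential maps restrict to that of $\nabla^N$. Any germ with these properties preserves the Obata connection and has the same differential at $x$, so it equals $\Phi$.\cqfd

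\section{Construction of the thickening by holomorphic discs}\label{s5}

Until Subsection \ref{end}, $N$ is a neighbourhood of $0$ in a complex Banach space $V$, with an analytic K\"ahlerian connection. We shrink it whenever necessary. Let $\bar V$ be the conjugate space, and $F=V\times\bar V$. The canonical antilinear maps between $V$ and $\bar V$ are denoted by a bar. An analytic function of $z$ extends to a holomorphic function of $(z,w)\in F$ near the diagonal $w=\bar z$.

\subsection{The manifold of discs}

The connection is $\nabla^N_XY=dY(X)+\Gamma(z,\bar z)(X,Y)$, where $\Gamma(z,w)$ is holomorphic, with values in the symmetric complex bilinear maps. The condition on the curvature says that its complex bilinear part
$$\partial_z\Gamma(X)(Y,\cdot)-\partial_z\Gamma(Y)(X,\cdot)+[\Gamma(X,\cdot),\Gamma(Y,\cdot)]$$
vanishes on the diagonal, hence identically. By the Frobenius theorem with parameter $w$, there is a holomorphic $\mathcal L(V)$-valued function $P$ such that
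\begin{equation}\label{P}
\partial_zP(X)=P\circ\Gamma(X,\cdot),\qquad P(0,w)=\Id .
\end{equation}
Since $\Gamma$ is symmetric, $P=\partial_zB$ for a holomorphic $V$-valued function $B$ with $B(0,w)=0$. Thus $B(\cdot,w)$ is an affine coordinate for the flat connection $\Gamma(\cdot,w)$; these are the coordinates used in \cite{Fei1,Fei2}. Put
$$C(z,w):=\overline{B(\bar w,\bar z)}\in\bar V .$$
Up to terms of order two, $B(z,w)=z$ and $C(z,w)=w$.

Let $\A(V)$ be the Banach space of loops $u(\zeta)=\sum_{n\in\Z}u_n\zeta^n$, $|\zeta|=1$, with norm $\sum\|u_n\|<\infty$. Let $\A_+(V)$ and $\A_-(V)$ be the subspaces of loops involving only $n\geq0$ and only $n\leq0$. Their elements extend holomorphically to $|\zeta|<1$ and to $|\zeta|>1$ (including $\infty$) respectively. A bounded multilinear map acts on these spaces by convolution, with the same norm. Expanding in power series, we see that a holomorphic germ at $0$ acts holomorphically on small loops, and preserves $\A_+$ and $\A_-$.

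Let $\Y$ be the set of small pairs $(z,w)\in\A_+(V)\times\A_-(\bar V)$ such that
\begin{equation}\label{RH}
p:=\zeta\,C(z,w)\in\A_+(\bar V),\qquad q:=\zeta^{-1}B(z,w)\in\A_-(V).
\end{equation}
These conditions say that the coefficients of $B(z,w)$ of index $n\geq2$, and those of $C(z,w)$ of index $n\leq-2$, vanish. Their linearization at $0$ is $z_n=w_{-n}=0$ for $n\geq2$. By the implicit function theorem, $\Y$ is a complex submanifold, which is a graph over the variables $(z_0,z_1,w_0,w_{-1})$.

For a loop $u$, put $u^\dagger(\zeta)=\overline{u(-\zeta)}$. Define
$$\sigma(z,w)=(w^\dagger,z^\dagger),\qquad\rho_\theta(z,w)(\zeta)=(z,w)(e^{-i\theta}\zeta).$$
The antilinear involution $\sigma$ transforms $(p,q)$ into $(-q^\dagger,-p^\dagger)$. Both $\sigma$ and $\rho_\theta$ are isometries which preserve $\Y$ and the splitting of the variables used above, and they commute. The fixed set
$$M:=\{(z,w)\in\Y\ :\ w=z^\dagger\}$$
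is therefore a $\rho$-invariant analytic submanifold. Its points are small holomorphic discs $z$ in $N$. It contains $N$ as the set of constant discs. Define analytic maps from $M$ to $F$ by
$$\ev_\zeta=(z(\zeta),p(\zeta))\quad(|\zeta|\leq1),\qquad e_\zeta=(z(\zeta),w(\zeta))\quad(|\zeta|=1).$$
For $|\zeta|=1$, these two maps differ by the local biholomorphism $(z,w)\mapsto(z,\zeta C(z,w))$ of $F$.

\subsection{The hypercomplex structure}

\begin{prop}\label{hc}
After shrinking $M$, the maps $\ev_\zeta$, $|\zeta|\leq1$, are local diffeomorphisms. There is an analytic hypercomplex structure on $M$ for which $\ev_\zeta:(M,I_\zeta)\to F$ is holomorphic. With the action $\rho$, it makes $M$ a thickening of $N$ which induces $\nabla^N$.
\end{prop}

\proofp{hc}
\step Fix $m\in M$. For a variation $(\dot z,\dot w)$ of $m$, put $s_+=(\dot z,\dot p)$ and $s_-=(\dot q,\dot w)$. Define elements of the Banach algebra $\A(\mathcal L(F))$ by
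$$L_+(\dot z,\dot w)=\big(\dot z,dC(\dot z,\dot w)\big),\qquad L_-(\dot z,\dot w)=\big(dB(\dot z,\dot w),\dot w\big),\qquad\Theta=\mathrm{diag}(1,\zeta).$$
Then $s_+=\Theta L_+(\dot z,\dot w)$ and $s_-=\zeta^{-1}\Theta L_-(\dot z,\dot w)$. So $T_m\Y$ is the space of pairs $s_\pm\in\A_\pm(F)$ such that
$$s_+=\zeta\,G\,s_-,\qquad G:=\Theta L_+L_-^{-1}\Theta^{-1}.$$
For $m$ close to $0$, the loop $G$ is close to $\Id$. Let $\Pi$ be the projection onto the coefficients of negative index. The equation $G_-=\Id-\Pi((G-\Id)G_-)$ is solved by a Neumann series, and $G_+:=GG_-$ lies in $\A_+$. Each $G_\pm$ is close to $\Id$, hence invertible in $\A_\pm(\mathcal L(F))$. Now $G_+^{-1}s_+=\zeta G_-^{-1}s_-$ has only coefficients of index $0$ and $1$. Thus $T_m\Y\simeq F\times F$ by
\begin{equation}\label{ab}
s_+=G_+(a+\zeta b),\qquad s_-=G_-(\zeta^{-1}a+b),\qquad a,b\in F .
\end{equation}

\step The antilinear involution $\sigma$ of $T_m\Y$ exchanges the conditions $s_+(0)=0$ and $s_-(\infty)=0$, that is, $a=0$ and $b=0$. It also exchanges the vanishing of $(\dot z,\dot w)$ at $\zeta=1$ and at $\zeta=-1$, that is, $a+b=0$ and $a-b=0$. Hence $\sigma(a,b)=(\jmath b,-\jmath a)$ for a bounded antilinear operator $\jmath$, and $\sigma^2=1$ gives $\jmath^2=-1$. So $T_mM=\{(a,-\jmath a)\}\simeq F$, and
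$$d\,\ev_\zeta(a)=G_+(\zeta)(1-\zeta\jmath)a .$$
This is an isomorphism, and it pulls the complex structure of $F$ back to $(1-\zeta\jmath)^{-1}i(1-\zeta\jmath)$. This is formula \eqref{Izeta} for $I=i$ and $J=\jmath$. In particular the complex structures pulled back by $\ev_0$, $\ev_i$ and $\ev_{-1}$, which are analytic and integrable, satisfy the quaternionic relations.

\step One has $\ev_\zeta\circ\rho_\theta=\mathrm{diag}(1,e^{i\theta})\circ\ev_{e^{-i\theta}\zeta}$. Therefore $d\rho_\theta\circ I_\zeta=I_{e^{i\theta}\zeta}\circ d\rho_\theta$, which gives (T1) for $\zeta=0$ and $\zeta=i$. We use $\ev_0=(z_0,p_0)$ as an $I$-holomorphic chart, and we shrink $M$ to a product of two balls in this chart. Then $M$ is connected and invariant, and $N=\{p_0=0\}$.

\step At a constant disc $(z_0,\bar z_0)$, a vector $Y\in V$ tangent to $N$ is the variation $(Y,\bar Y)$. The variation $(\zeta Y,-\zeta^{-1}\bar Y)$ is tangent to $M$, because $dB$ and $dC$ do not depend on $\zeta$ there. Its value at $\zeta=i$ is $i(Y,\bar Y)$. Since $e_i$ is a $J$-holomorphic local diffeomorphism, this variation is $JY$. Computing $\dot p_0$, we find that in the chart $\ev_0$
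\begin{equation}\label{JN}
JY=\big(0,\,-\overline{P(z_0,\bar z_0)Y}\,\big).
\end{equation}
As $P$ is invertible, (T2) follows.

Finally let $X,Y\in V$ be constant vector fields in this chart. There $D_X$ is the operator $\bar\partial_X$. So $D_XY=0$, and along $N$ equations \eqref{JN} and \eqref{P} give
$$D_X(JY)=\big(0,\,-\overline{P\,\Gamma(X,Y)}\,\big)=J\,\Gamma(X,Y).$$
By \eqref{obata}, $\nabla_XY=\Gamma(X,Y)$ along $N$.\cqfd

\subsection{The hyperk\"ahler metric}

Assume now that $\nabla^N$ is the Levi-Civita connection of a weak K\"ahler metric $g_N$. This metric is analytic by Lemma \ref{cartan}. Write $g_N(X,Y)=\Re h(z,\bar z)(X,\bar Y)$, where $h(z,w)$ is a holomorphic family of complex bilinear forms on $V\times\bar V$ which is Hermitian on the diagonal. The equation $\nabla^Ng_N=0$ reads
\begin{equation}\label{LC}
\partial_zh(X)(Y,\bar Z)=h(\Gamma(X,Y),\bar Z).
\end{equation}
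Comparing with \eqref{P} gives $h(z,w)(Y,\cdot)=h(0,w)(P(z,w)Y,\cdot)$. By Hermitian symmetry,
\begin{equation}\label{hC}
h(z,w)(X,\bar Y)=h(z,0)\big(X,\partial_wC(z,w)\bar Y\big).
\end{equation}
Define $\xi:M\to V'$ by $\xi=h(z_0,0)(\cdot,p_0)$.

\begin{prop}\label{hk}
There is an analytic metric $g$ which makes $M$ a hyperk\"ahler thickening of $(N,g_N)$. The map $(z_0,\xi):M\to T'N$ is $I$-holomorphic and equivariant, and it pulls $d\lambda_0$ back to $\omega_2+i\omega_3$. If $g_N$ is strong, this map is a local diffeomorphism at $0$.
\end{prop}

\proofp{hk}
\step Let $\eta$ be the holomorphic $2$-form near $0$ in $F$ given by
$$\eta\big((X,\bar X'),(Y,\bar Y')\big)=h(X,\bar Y')-h(Y,\bar X').$$
The form $\frac i2\eta$ restricts to the K\"ahler form $\omega_N$ on the diagonal, so $\eta$ is closed. Consider the holomorphic $1$-forms
$$\lambda=h(z,0)(dz,p),\qquad\beta=h(z,0)\big(dz,C(z,w)\big),$$
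in the variables $(z,p)\in F$ and $(z,w)\in F$ respectively. By \eqref{hC}, the closed form $d\beta+\eta$ vanishes when one of its arguments is in $\bar V$. It is therefore independent of $w$. It vanishes on $w=0$, because $C(z,0)=0$. So $d\beta=-\eta$.

\step For $|\zeta|=1$, put $\varpi(\zeta)=\frac i2e_\zeta^*\eta$. This is a closed $2$-form on $M$, of type $(2,0)$ for $I_\zeta$. Since $\ev_\zeta^*\lambda=\zeta e_\zeta^*\beta$, we have
$$\zeta\,\varpi(\zeta)=-\tfrac i2\,\ev_\zeta^*d\lambda ,$$
and the right side extends holomorphically to $|\zeta|<1$. On the other hand, $w=z^\dagger$ and the Hermitian symmetry of $h$ give $\varpi(-\zeta)=\overline{\varpi(\zeta)}$. Hence only three Fourier coefficients of $\varpi$ survive:
\begin{equation}\label{three}
\varpi(\zeta)=-\tfrac i2\zeta^{-1}\Omega+\omega_1-\tfrac i2\zeta\,\bar\Omega,\qquad\Omega:=\ev_0^*d\lambda=:\omega_2+i\omega_3 .
\end{equation}
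Here $\omega_1,\omega_2,\omega_3$ are real closed analytic forms. The form $\omega_1$ is the mean value of $\varpi$. It is thus $\rho$-invariant and restricts to $\omega_N$ on the constant discs.

\step By its definition, and by \eqref{three} at $\zeta=i$ and $\zeta=-1$, the forms
$$\omega_2+i\omega_3,\qquad\omega_3+i\omega_1,\qquad\omega_1+i\omega_2$$
are of type $(2,0)$ for $I$, $J$, $K$ respectively. So $\omega_2$ changes sign under $I$ and under $K$, and is invariant under $J$. It follows that $g(X,Y):=\omega_2(X,JY)$ is symmetric and invariant under $I,J,K$. Moreover $g(J\cdot,\cdot)=\omega_2$, and
$$g(KX,Y)=-\omega_2(IX,Y)=\omega_3(X,Y),\qquad g(IX,Y)=\omega_2(KX,Y)=\omega_1(X,Y).$$
In particular $g$ is $\rho$-invariant and restricts to $g_N$.

\step It remains to prove positivity, which is not an open condition for weak metrics. Along $N$, the spaces $TN$ and $J\,TN$ are orthogonal by invariance under $\rho_\pi$, so $g$ is positive definite there. By Proposition \ref{Ob}, $g$ is parallel. As $M$ is connected, $g$ is positive definite everywhere.

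Finally, $\ev_0^*\lambda=\xi(dz_0)$ and $\xi\circ\rho_\theta=e^{i\theta}\xi$. If $g_N$ is strong, $h(0,0)$ identifies $\bar V$ with $V'$, so that $(z_0,\xi)$ is a local diffeomorphism at $0$.\cqfd

\subsection{End of the proofs}\label{end}

We use the following observation. Let $W,W'$ be balanced open sets in a complex vector bundle. Each connected component of $W\cap W'$ meets the zero section. So two analytic tensor fields on $W$ and $W'$ which agree near the zero section of $W\cap W'$ agree on all of $W\cap W'$.

\medskip
\prooft{FK}
By Propositions \ref{nec} and \ref{uniq}, only existence remains. By Propositions \ref{hc} and \ref{hk}, each $x\in N$ has a neighbourhood with an analytic thickening $M_x$, which is hyperk\"ahler in case (ii). The map
$$\varepsilon_x(v)=\exp_y(Jv),\qquad v\in T_yN,$$
is an analytic diffeomorphism from a balanced open neighbourhood $W_x$ of $0_x$ in $TN$ onto an open subset of $M_x$. It satisfies $\varepsilon_x(e^{-i\theta}v)=\rho_\theta\varepsilon_x(v)$. Transport the structure of $M_x$ to $W_x$.

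Suppose that $0_y\in W_x\cap W_{x'}$, and let $\Phi:M_x\to M_{x'}$ be the germ at $y$ given by (iii). It preserves $J$ and the connection, and is the identity on $N$. So $\Phi\circ\varepsilon_x=\varepsilon_{x'}$ near $0_y$, and the two transported structures agree near $0_y$. By the observation above, they agree on $W_x\cap W_{x'}$. They therefore define a thickening on $\bigcup_xW_x$.\cqfdt

\prooft{cot}
\step An admissible structure on $W$ is a hyperk\"ahler thickening of $W\cap N$, with $\rho_\theta$ the multiplication by $e^{i\theta}$. Indeed, (T1) follows from the invariance of $g$ and from $\rho_\theta^*\lambda_0=e^{i\theta}\lambda_0$. Then $J$ exchanges the two eigenspaces of $d\rho_\pi$ along $N$, which gives (T2). By Theorem \ref{reg}, the structure is analytic for the natural complex structure of $T'N$. In particular $g_N$ is analytic on $W\cap N$.

\step Consider two admissible structures, and let $\Phi$ be the germ of isomorphism at a point of $N$ given by Theorem \ref{FK}\,(iii). It is holomorphic and equivariant, and it preserves $d\lambda_0$. It also preserves $\lambda_0$, since the contraction of $d\lambda_0$ with the generator of $\rho$ is $i\lambda_0$. In a chart, write $\Phi(z,\xi)=(f(z,\xi),k(z,\xi))$. The holomorphic map $f$ is invariant under rotations of $\xi$, so $f(z,\xi)=f(z,0)=z$. Then $\Phi^*\lambda_0=\lambda_0$ gives $k=\xi$. Thus $\Phi=\Id$. By the observation above, the two structures agree on their common domain.

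\step If $g_N$ is strong and analytic, then \eqref{LC} defines an analytic Levi-Civita connection. Proposition \ref{hk} gives an admissible structure near each point of the zero section. By the previous step, all admissible structures glue to one on the union $W(N)$ of their domains. Its metric is strong along $N$ and parallel, hence strong everywhere. Invariance under holomorphic isometries follows from uniqueness.\cqfdt

\section{K\"ahler potentials and examples}\label{s6}

\subsection{The potentials of the thickening}

We return to the local situation of Proposition \ref{hk}. For a complex structure $I$, put $d^c_If=-df\circ I$, so that $dd^c_I=2i\partial\bar\partial$. Let $\phi$ be a real analytic function with $\omega_N=\frac14dd^c\phi$. Its holomorphic extension satisfies $\partial_z\partial_w\phi=h$. For a small disc $z\in\A_+(V)$, define the real number
$$S(z)=\frac1{2\pi}\int_0^{2\pi}\phi\big(z(e^{it}),\overline{z(-e^{it})}\,\big)\,dt .$$
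This is the functional of \cite{LR,GK,AKL}. That a moment map of $\rho$ is a potential for $J$ and $K$ is an observation of \cite{HKLR}.

\begin{prop}\label{pot}
The functions $\mu=-\xi(z_1)$ and $\mathcal K=S-2\Re\xi(z_1)$ on $M$ are real, and
$$\omega_1=\tfrac14dd^c_I\mathcal K,\qquad\omega_2=\tfrac12dd^c_J\mu,\qquad\omega_3=\tfrac12dd^c_K\mu .$$
If $g_N$ is strong, the point of $M$ with cotangent coordinates $(z_0,\xi)$ is the unique small critical point of $z\mapsto S(z)-2\Re\xi(z_1)$ among the discs with $z(0)=z_0$. Thus $\mathcal K(z_0,\xi)$ is the critical value of this functional.
\end{prop}

\proofp{pot}
\step For a small disc $z$, put $Q=\partial_z\phi(z,z^\dagger)\in\A(V')$. Then
$$dS(\dot z)=2\Re\sum_{n\geq0}Q_{-n}(\dot z_n).$$
By \eqref{hC}, $\partial_z\phi(z,w)=\partial_z\phi(z,0)+h(z,0)(\cdot,C(z,w))$. So on $M$ one has $Q_{-n}=0$ for $n\geq2$, and $Q_{-1}=\xi$.

If $g_N$ is strong, the loop $h(z(\zeta),0)$ has an inverse in $\A_+$. The vanishing of the $Q_{-n}$, $n\geq2$, is then equivalent to the first condition in \eqref{RH}. The second condition follows from the first when $w=z^\dagger$. This proves the variational description.

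\step The mean value of the forms $e_\zeta^*(\partial_z\phi(dz))$ on $M$ is $\vartheta=Q_0(dz_0)+\xi(dz_1)$. Since $d(\partial_z\phi(dz))=-\eta$, we get $d\vartheta=2i\omega_1$. Also $dS=2\Re\vartheta$ on $M$. As $z_0$ and $\xi$ are $I$-holomorphic, it follows that
$$\partial\mathcal K=Q_0(dz_0)-d\xi(z_1)=\vartheta+d\mu .$$
Hence $\bar\partial\partial\mathcal K=2i\omega_1$, which is the first formula.

\step Let $Z$ be the generator of $\rho$. The form $\vartheta$ is invariant and $\vartheta(Z)=i\mu$, so $d\mu=-2\,i_Z\omega_1$. As $\mu$ vanishes on $N$, it is real. Next, $d^c_J\mu=2\,i_Z\omega_3$ and $d^c_K\mu=-2\,i_Z\omega_2$. The remaining formulas follow from $L_Z\Omega=i\Omega$.\cqfd

\subsection{The restricted Grassmannian}

Near $H_+$, the restricted Grassmannian of a polarized Hilbert space $H_+\oplus H_-$ has the chart $V=L^2(H_+,H_-)$ of Hilbert--Schmidt operators, with $\phi(z)=\log\det(1+z^*z)$. For the disc $z(\zeta)=\zeta A$ one finds
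$$Q(\dot z)=-\zeta^{-1}\Tr(\Xi^*\dot z),\qquad\Xi:=A(1-A^*A)^{-1}.$$
So, for small $A$, this disc is the point of $M$ over $H_+$ with $\xi=-\Tr(\Xi^*\,\cdot\,)$, and $S=\log\det(1-A^*A)$. Put
$$T:=(1+4\,\Xi^*\Xi)^{1/2}=(1+A^*A)(1-A^*A)^{-1}.$$
Proposition \ref{pot} gives, on this fibre,
$$\tfrac14\mathcal K=\tfrac14\Tr(T-1)-\tfrac14\Tr\log\frac{1+T}2,\qquad\tfrac12\mu=\tfrac14\Tr(T-1).$$
Up to the scale factor $k^2$, these are the expressions obtained in \cite{Tum1} for the potentials $K_1$ and $\hat K_3$ by means of a hyperk\"ahler quotient.

\subsection{Homogeneous manifolds and the universal Teichm\"uller space}

\begin{cor}\label{hom}
Let $N$ be one of the following strong K\"ahler Hilbert manifolds:
\begin{itemize}
\item[{\rm(a)}] a quotient $G/H$ of a Banach Lie group by a split Lie subgroup, with any invariant strong K\"ahler structure;
\item[{\rm(b)}] the Weil--Petersson universal Teichm\"uller space $T_0(1)$.
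\end{itemize}
Then, for some $r>0$, the tube $\{\xi\in T'N:\|\xi\|<r\}$ carries a unique admissible hyperk\"ahler structure. Its metric is strong and is invariant under $G$, respectively under the group $T_0(1)$.
\end{cor}

\proofc{hom}
In case (a), $G/H$ is an analytic manifold, and invariant tensors are analytic because $G\to G/H$ has analytic local sections. A formally integrable analytic almost complex structure has analytic holomorphic charts \cite{Pen,Bel}. So $g_N$ is analytic in these charts.

In case (b) we use the following results of L.\,A.~Takhtajan and L.-P.~Teo \cite{TT}. The group $T_0(1)$ is a complex Hilbert manifold, and the Weil--Petersson metric is a strong K\"ahler metric for which right translations are holomorphic isometries. It has a potential proportional to $\log\det(1-B_1B_1^*)$. Here the Grunsky operator $B_1$ has norm less than $1$, and is a holomorphic map from $T_0(1)$ to the Hilbert--Schmidt operators. So the metric is analytic.

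In both cases Theorem \ref{cot} applies. The set $W(N)$ contains a ball in one fibre, and it is invariant under a transitive group of isometries. It therefore contains a tube.\cqfd

A moment map construction of hyperk\"ahler extensions of Teichm\"uller spaces is due to Donaldson \cite{Don2}. For closed surfaces it is carried out in detail, and identified with the Feix--Kaledin extension, in \cite{Tra}.

\subsection{An analytic K\"ahler metric with no thickening}

For weak metrics, analyticity of the metric cannot replace the condition on the connection in Theorem \ref{FK}\,(ii). On $\ell^2$, with basis $(\delta_j)_{j\geq1}$, consider
$$\phi(z)=\sum_j4^{-j}|z_j|^2+|f(z)|^2,\qquad f(z)=z_1^2+\sum_j\frac{z_j}j .$$
This polynomial is the potential of a weak K\"ahler metric. Suppose that the metric has a Levi-Civita connection near some point, and put $u=\Gamma(\delta_1,\delta_1)$ at this point. The Koszul formula gives \eqref{LC}, which here reads
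$$4^{-j}u_j=\big(2-df(u)\big)\,\overline{df(\delta_j)}\qquad(j\geq1).$$
For $j\geq2$ one has $df(\delta_j)=1/j$. Since $u\in\ell^2$, this forces $df(u)=2$. But then $u=0$, a contradiction. So no nonempty open subset of this K\"ahler manifold has a hyperk\"ahler thickening.

\begin{thebibliography}{99}

\bibitem{AKL} M.\,Arai, S.M.\,Kuzenko, U.\,Lindstr\"om, {\it Hyperk\"ahler sigma models on cotangent bundles of Hermitian symmetric spaces using projective superspace}, arXiv:hep-th/0612174.

\bibitem{Bel} D.\,Belti\c{t}\u{a}, {\it Integrability of analytic almost complex structures on Banach manifolds}, Ann. Global Anal. Geom. \textbf{28} (2005), 59--73.

\bibitem{Bie} R.\,Bielawski, {\it Complexification and hypercomplexification of manifolds with a linear connection}, arXiv:math/0212175.

\bibitem{BG} O.\,Biquard, P.\,Gauduchon, {\it Hyperk\"ahler metrics on cotangent bundles of Hermitian symmetric spaces}, in Geometry and Physics, Lect. Notes Pure Appl. Math. \textbf{184}, Marcel Dekker (1996), 287--298.

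\bibitem{Bou} N.\,Bourbaki, {\it Vari\'et\'es diff\'erentielles et analytiques}, Fascicule de r\'esultats, Hermann (1967, 1971).

\bibitem{Don1} S.K.\,Donaldson, {\it Boundary value problems for Yang--Mills fields}, J. Geom. Phys. \textbf{8} (1992), 89--122.

\bibitem{Don2} S.K.\,Donaldson, {\it Moment maps in differential geometry}, Surveys in Differential Geometry \textbf{VIII}, International Press (2003), 171--189.

\bibitem{Fei1} B.\,Feix, {\it Hyperk\"ahler metrics on cotangent bundles}, J. Reine Angew. Math. \textbf{532} (2001), 33--46.

\bibitem{Fei2} B.\,Feix, {\it Hypercomplex manifolds and hyperholomorphic bundles}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 443--457.

\bibitem{GK} S.J.\,Gates, S.M.\,Kuzenko, {\it The CNM-hypermultiplet nexus}, Nuclear Phys. B \textbf{543} (1999), 122--140.

\bibitem{HKLR} N.J.\,Hitchin, A.\,Karlhede, U.\,Lindstr\"om, M.\,Ro\v{c}ek, {\it Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

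\bibitem{Kal} D.\,Kaledin, {\it Hyperk\"ahler structures on total spaces of holomorphic cotangent bundles}, arXiv:alg-geom/9710026.

\bibitem{KN} S.\,Kobayashi, K.\,Nomizu, {\it Foundations of Differential Geometry}, Vol.~I, Interscience (1963).

\bibitem{LR} U.\,Lindstr\"om, M.\,Ro\v{c}ek, {\it New hyperk\"ahler metrics and new supermultiplets}, Comm. Math. Phys. \textbf{115} (1988), 21--29.

\bibitem{Oba} M.\,Obata, {\it Affine connections on manifolds with almost complex, quaternion or Hermitian structure}, Japan. J. Math. \textbf{26} (1956), 43--77.

\bibitem{Pat} I.\,Patyi, {\it On the $\bar\partial$-equation in a Banach space}, Bull. Soc. Math. France \textbf{128} (2000), 391--406.

\bibitem{Pen} J.-P.\,Penot, {\it Sur le th\'eor\`eme de Frobenius}, Bull. Soc. Math. France \textbf{98} (1970), 47--80.

\bibitem{Sal} S.\,Salamon, {\it Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 31--55.

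\bibitem{Sol} A.\,Soldatenkov, {\it Holonomy of the Obata connection on $SU(3)$}, Int. Math. Res. Not. (2012), 3483--3497.

\bibitem{Ste} S.\,Sternberg, {\it Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79} (1957), 809--824.

\bibitem{TT} L.A.\,Takhtajan, L.-P.\,Teo, {\it Weil--Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. \textbf{183} (2006), no.~861; arXiv:math/0312172 and math/0406408.

\bibitem{Tra} S.\,Trautwein, {\it The hyperk\"ahler metric on the almost-Fuchsian moduli space}, arXiv:1809.00869.

\bibitem{Tum1} A.B.\,Tumpach, {\it Hyperk\"ahler structures and infinite-dimensional Grassmannians}, J. Funct. Anal. \textbf{243} (2007), 158--206; arXiv:math-ph/0511056.

\bibitem{Tum2} A.B.\,Tumpach, {\it Infinite-dimensional hyperk\"ahler manifolds associated with Hermitian-symmetric affine coadjoint orbits}, Ann. Inst. Fourier \textbf{59} (2009), 167--197.

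\bibitem{Ver} M.\,Verbitsky, {\it Hypercomplex varieties}, Comm. Anal. Geom. \textbf{7} (1999), 355--396.

\end{thebibliography}

\end{document}
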